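\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[inner=2cm,outer=2cm]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fT}{\mathfrak T}
\newcommand{\C}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\BIG}{\mathrm{Big}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\MCG}{\mathrm{MCG}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\lbr}{\{\!\!\{}
\newcommand{\rbr}{\}\!\!\}}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{quex}[thmx]{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
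\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{convention}{Convention}

\title[Cannon--Thurston maps and hierarchical hyperbolicity]{Cannon--Thurston maps for normal subgroups of hierarchically hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a hierarchically hyperbolic group, and let $N$ be an infinite normal subgroup of infinite index which is hierarchically hyperbolic as well. We prove that the inclusion of $N$ in $G$ induces a continuous surjection between the hierarchically hyperbolic boundaries if and only if $G$ is Gromov hyperbolic, whichever structures are chosen on the two groups. This answers a question of Abbott, Behrstock, and Russell for all subgroups of infinite index, and settles in the negative their two test cases, the Birman kernel and Bestvina--Brady groups. The proof attaches to a flat of $N$ a \emph{support} in the quotient $G/N$, modelled on the support trees of Berlai and Robbio.
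\end{abstract}
\maketitle

\section{Introduction}
Let $M$ be a closed hyperbolic $3$-manifold that fibres over the circle, with fibre $S$. The subgroup $\pi_1S$ is exponentially distorted in $\pi_1M$, and yet Cannon and Thurston \cite{CT} proved that its inclusion extends continuously to a map from the circle $\partial\pi_1S$ onto the sphere $\partial \pi_1M$. Mitra \cite{Mi} showed that this is a general feature of negative curvature: if $N$ is an infinite hyperbolic normal subgroup of a hyperbolic group $G$, then the inclusion extends to a continuous surjection $\partial N\to\partial G$. For subgroups that are not normal a continuous extension need not exist, as shown by Baker and Riley \cite{BaR}.

Many normal subgroups of geometric interest sit in groups that are not hyperbolic. Examples are the surface group in the Birman exact sequence of a mapping class group, and the Bestvina--Brady subgroups \cite{BB} of right-angled Artin groups. In both cases the ambient group is \emph{hierarchically hyperbolic} in the sense of Behrstock, Hagen, and Sisto \cite{BHS1,BHS2}: its geometry is described by projections onto a family of hyperbolic spaces $\C U$, indexed by a set $\fS$ of \emph{domains}. Durham, Hagen, and Sisto \cite{DHS} associated to such a group a boundary $\partial(G,\fS)$, which is the Gromov boundary when $G$ is hyperbolic. A point of $\partial(G,\fS)$ records directions at infinity in finitely many of the spaces $\C U$, together with weights that measure the relative speeds in these directions.

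Abbott, Behrstock, and Russell proved that, as in the hyperbolic case, an infinite normal subgroup $N$ accumulates on all of $\partial(G,\fS)$, unless $G$ is quasi-isometric to a product \cite{ABR}. This led them to ask when Mitra's theorem survives \cite[Question 1.1]{ABR}: if $N$ carries a hierarchically hyperbolic group structure $\fT$, when does the inclusion induce a continuous surjection
\[\partial(N,\fT)\to\partial(G,\fS)?\]
We call such a surjection a \emph{Cannon--Thurston map}. They proposed as test cases the Birman kernel and the Bestvina--Brady groups that are right-angled Artin groups, and pointed out that the only known obstruction came from direct products of two hyperbolic groups.

The closest earlier work concerns a different boundary. Beeker, Cordes, Gardam, Gupta, and Stark \cite{BCGGS} proved that there is no Cannon--Thurston map between visual boundaries when $G$ is a non-hyperbolic CAT(0) group with isolated flats, and $N$ is an infinite normal subgroup of infinite index that is either hyperbolic or CAT(0) with isolated flats. For hierarchically hyperbolic boundaries, Mousley \cite{Mo} found right-angled Artin subgroups of mapping class groups, which are not normal, whose inclusions do not extend. In the positive direction, Leininger, Mj, and Schleimer \cite{LMS} constructed for the Birman kernel a map from a subset of the circle onto the boundary of the curve complex.

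\smallskip
Our main result says that Mitra's theorem accounts for all Cannon--Thurston maps.

\begin{thmx}\label{mainT}
Let $G$ be a hierarchically hyperbolic group, and let $N$ be an infinite normal subgroup of infinite index that is itself a hierarchically hyperbolic group. The following are equivalent:
\begin{enumerate}
\item $G$ is hyperbolic;
\item there is a Cannon--Thurston map $\partial(N,\fT)\to\partial(G,\fS)$ for all hierarchically hyperbolic group structures $\fT$ on $N$ and $\fS$ on $G$;
\item there is a Cannon--Thurston map $\partial(N,\fT)\to\partial(G,\fS)$ for some such structures $\fT$ and $\fS$.
\end{enumerate}
\end{thmx}

No compatibility between $\fT$ and $\fS$ is required, the subgroup $N$ need not be hyperbolic, and flats need not be isolated. The hypothesis on the index cannot be dropped, as the case $N=G$ shows. Subgroups of finite index lead to the problem of comparing two structures on one group \cite[Question 1]{DHS}, which we do not address. Surjectivity cannot be dropped either, as the standard inclusion $\Z^2\leqslant\Z^3$ shows, but it plays no role outside of products:

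\begin{corx}\label{corB}
Let $N$ and $G$ be as in Theorem \ref{mainT}. If $G$ is neither hyperbolic nor quasi-isometric to a product of two unbounded spaces, then the inclusion $N\to G$ has no continuous extension to the boundaries, for any choice of structures.
\end{corx}

In particular, both test cases of \cite{ABR} have a negative answer.

\begin{corx}\label{corC}
The following hold for every choice of hierarchically hyperbolic group structures.
\begin{enumerate}
\item Let $S$ be a closed orientable surface of genus at least two, and let $p\in S$. The inclusion of the Birman kernel $\pi_1S$ in $\MCG(S,p)$ has no continuous extension to the boundaries.
\item Let $Q\leqslant\MCG(S)$ be an infinite subgroup whose preimage $\Gamma_Q\leqslant\MCG(S,p)$ is a hierarchically hyperbolic group. Then $\pi_1S\leqslant\Gamma_Q$ admits a Cannon--Thurston map if and only if $Q$ is convex cocompact.
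\item Let $\Lambda$ be a finite connected simplicial graph with at least one edge, and suppose that the Bestvina--Brady subgroup of the right-angled Artin group $A_\Lambda$ is a hierarchically hyperbolic group. Then it admits no Cannon--Thurston map.
\end{enumerate}
\end{corx}

The proof of Theorem \ref{mainT} is built on an idea from the combination theorem of Berlai and Robbio \cite{BR}. In a tree of hierarchically hyperbolic spaces, they follow a domain across the set of vertex spaces in which it is represented, called its \emph{support}. When the \emph{comparison maps} between the representatives are uniform quasi-isometries, the support becomes a new domain, orthogonal to the original one.

We run this mechanism backwards. We regard $G$ as the union of the cosets of $N$, and we follow an abelian subgroup $A\leqslant N$ of maximal rank across the cosets on which it has bounded displacement. These cosets form the support of $A$ (see Definition \ref{def_support}). An infinite support gives a direction of $G$ transverse to $A$, and we show that no point of $\partial(N,\fT)$ can be sent to a generic point of the resulting larger flat. It then remains to prove that, if $G$ is not hyperbolic and the inclusion extends, some support is infinite. When $N$ is hyperbolic, this follows from a theorem of \cite{BCGGS} on outer automorphism groups. Otherwise we need control on comparison maps, which is a hypothesis in \cite{BR} and which here has to be extracted from continuity alone. This is done by the next theorem, in which $N$ need not be normal. We write $\BIG_\fS(A)$ for the set of domains of $\fS$ on which $A$ has unbounded projection.

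\begin{thmx}\label{thmD}
Let $(G,\fS)$ and $(N,\fT)$ be hierarchically hyperbolic groups with $N\leqslant G$, and suppose that the inclusion extends continuously to the boundaries. If $(N,\fT)$ has rank $k\geq2$ and $A\leqslant N$ is isomorphic to $\Z^k$, then
\[\sum_{W\in\BIG_\fT(A)}d_W(1,y)\ \asymp\sum_{Z\in\BIG_\fS(A)}d_Z(1,y),\qquad\qquad\forall\, y\in N.\]
\end{thmx}

Theorem \ref{thmD} exploits the sensitivity of boundary points to relative speeds. The same phenomenon is behind the examples of Bowers and Ruane \cite{BoR} for visual boundaries, and those of Mousley \cite{Mo}. Our argument also relies on the finiteness of the number of orbits of domains, which has no counterpart in a general CAT(0) group. We therefore leave open:

\begin{quex}
Let $G$ be a CAT(0) group, and let $N$ be an infinite normal CAT(0) subgroup of infinite index. If the inclusion extends to a continuous surjection between visual boundaries, must $G$ be hyperbolic?
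\end{quex}

\subsection*{Organisation of the paper}
Section \ref{sec_prel} collects the facts on hierarchically hyperbolic groups and their boundaries that we use. In Section \ref{sec_flats} we describe free abelian subgroups, produce those of maximal rank, and define supports. Theorem \ref{thmD} is proved in Section \ref{sec_comparison}, and Theorem \ref{mainT} in Section \ref{sec_main}. The two corollaries are deduced in Section \ref{sec_appl}.

\section{Preliminaries}\label{sec_prel}

\subsection*{Notation}
Finitely generated groups carry a word metric $d$, and $|g|=d(1,g)$. For non-negative functions $F,F'$ we write $F\asymp F'$ if there is $C\geq1$ such that $F\leq CF'+C$ and $F'\leq CF+C$. The symbol $\lbr t\rbr_s$ stands for $t$ if $t\geq s$, and for $0$ otherwise. If $A$ is a free abelian group, we view it as a lattice in $A_\R=A\otimes\R$. A \emph{ray} in a vector space is a set $\R_{\geq0}v$ with $v\neq0$.

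\subsection{Hierarchically hyperbolic groups}
The axioms can be found in \cite{BHS2} or \cite[Section 2]{BR}. A hierarchically hyperbolic group $(H,\fS)$ is a finitely generated group that acts with finitely many orbits on a set $\fS$ of domains, preserving three relations: nesting $\sqsubseteq$, orthogonality $\perp$, and transversality $\pitchfork$. Two distinct domains are either nested one in the other, or orthogonal, or transverse. If $V\sqsubseteq U$ and $U\perp W$, then $V\perp W$. The lengths of $\sqsubseteq$-chains and the cardinalities of sets of pairwise orthogonal domains are uniformly bounded.

Each domain $U$ comes with a $\delta$-hyperbolic geodesic space $\C U$ and a uniformly coarsely lipschitz projection $\pi_U$ from $H$ to $\C U$. If $U\sqsubsetneq V$ or $U\pitchfork V$, there is a uniformly bounded set $\rho^U_V\subseteq\C V$. Each $g\in H$ induces isometries $\C U\to\C gU$. As is customary, we take the projections to be uniformly coarsely surjective \cite[Remark 1.3]{BHS2}, and the projections and the sets $\rho^U_V$ to be equivariant \cite[Section 2]{DHS2}. We set
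\[d_U(x,y)=\diam\bigl(\pi_U(x)\cup\pi_U(y)\bigr),\qquad\qquad \|x\|_\cU=\sum_{U\in\cU}d_U(1,x),\]
where $\cU$ is any finite set of domains. Thus $d_{gU}(gx,gy)=d_U(x,y)$.

\begin{definition}[\bf Rank]
A domain $U$ is \emph{unbounded} if $\C U$ is. An \emph{orthogonal family} is a set of pairwise orthogonal unbounded domains, and the \emph{rank} of $(H,\fS)$ is the maximal cardinality of an orthogonal family.
\end{definition}

Since there are finitely many orbits of domains, the spaces $\C U$ that are bounded have uniformly bounded diameter. We will use the following five facts.

\begin{itemize}
\item[(H1)] {\bf (Distance formula} \cite[Theorem 4.5]{BHS2}{\bf)} There is $s_0>0$ such that $d(x,y)\asymp\sum_{U\in\fS}\lbr d_U(x,y)\rbr_s$ for each $s\geq s_0$. In particular, for given $x,y$ only finitely many domains satisfy $d_U(x,y)\geq s_0$, and a common bound on all the numbers $d_U(x,y)$ gives a bound on $d(x,y)$.

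\item[(H2)] {\bf (Product regions)} There is $\kappa$ with the following property. Given pairwise orthogonal domains $U_1,\dots,U_k$ and elements $x_1,\dots,x_k\in H$, there is $x\in H$ such that
\begin{itemize}
\item[$\bullet$] $d_V(x,x_i)\leq\kappa$ if $V\sqsubseteq U_i$;
\item[$\bullet$] $d_V(x,1)\leq\kappa$ if $V\perp U_i$ for all $i$;
\item[$\bullet$] $\pi_V(x)$ is $\kappa$-close to $\rho^{U_i}_V$ if $U_i\sqsubsetneq V$ or $U_i\pitchfork V$.
\end{itemize}
Every domain $V$ falls under one of the three cases. This is \cite[Construction 5.10]{BHS2}, applied successively to $U_1,\dots,U_k$, together with \cite[Lemma 1.5]{DHS}.

\item[(H3)] {\bf (Elements of infinite order} \cite[Section 6]{DHS}, \cite[Theorem 3.1]{DHS2}{\bf)} If $g\in H$ has infinite order, the set $\BIG(g)$ of domains on which $\langle g\rangle$ has unbounded projection is a non-empty orthogonal family. A power of $g$ fixes each $U\in\BIG(g)$ and is loxodromic on $\C U$. The diameter of $\pi_V(\langle g\rangle)$ is bounded independently of $V\notin\BIG(g)$.

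\item[(H4)] {\bf (Rank one} \cite[Corollary 2.16]{BHS3}{\bf)} If $(H,\fS)$ has rank at most one, then $H$ is hyperbolic.

\item[(H5)] {\bf (Subgroups)} The group $H$ is semihyperbolic \cite{HHP}, so centralisers of finite subsets are finitely generated \cite[III.$\Gamma$.4]{BH}. A finitely generated subgroup of $H$ either is virtually abelian or contains a non-abelian free group \cite{DHS,DHS2}.
\end{itemize}

\subsection{Boundaries and boundary maps}
A point of the boundary $\partial(H,\fS)$ is a formal sum $p=\sum_{U\in\cU}\alpha_Up_U$, where $\cU$ is an orthogonal family, $p_U\in\partial\C U$, and the \emph{weights} $\alpha_U$ are positive and add up to one. We call $\cU$ the \emph{carrier} of $p$. It is called the support of $p$ in \cite{DHS}, but we reserve that word for another use.

The set $H\cup\partial(H,\fS)$ is given a Hausdorff topology in \cite[Section 2]{DHS}. We only need to know when a sequence $(x_n)$ \emph{of elements of $H$} converges to $p$. By the definition of the basic neighbourhoods of $p$, this happens if and only if, for all $U,U'\in\cU$,
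\begin{equation}\label{convergence}
\pi_U(x_n)\to p_U,\qquad\qquad\frac{d_U(1,x_n)}{d_{U'}(1,x_n)}\to\frac{\alpha_U}{\alpha_{U'}},\qquad\qquad\sup_{T}\frac{d_T(1,x_n)}{d_U(1,x_n)}\to0,
\end{equation}
where $T$ ranges over the domains orthogonal to all elements of $\cU$. By (H2), every boundary point is the limit of such a sequence. We record a consequence of \eqref{convergence}.

\begin{remark}\label{remark_weights}
Suppose that $x_n\to p$, and let $\cY$ be an orthogonal family containing the carrier of $p$. Then $\|x_n\|_\cY\to\infty$ and $d_Y(1,x_n)/\|x_n\|_\cY\to\alpha_Y$ for all $Y\in\cY$, where $\alpha_Y=0$ if $Y$ is not in the carrier.
\end{remark}

If $H$ is hyperbolic, then $H\cup\partial(H,\fS)$ is the Gromov compactification, for every $\fS$ \cite[Theorem 4.3]{DHS}.

\begin{definition}[\bf Boundary maps]\label{def_CT}
Let $(G,\fS)$ and $(N,\fT)$ be hierarchically hyperbolic groups with $N\leqslant G$. A \emph{boundary map} is a map $f\colon\partial(N,\fT)\to\partial(G,\fS)$ that, together with the inclusion, defines a continuous map $N\cup\partial(N,\fT)\to G\cup\partial(G,\fS)$. A \emph{Cannon--Thurston map} is a surjective boundary map. We say that $N$ has \emph{full limit set} if every point of $\partial(G,\fS)$ is the limit of a sequence of elements of $N$.
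\end{definition}

If a Cannon--Thurston map exists, then $N$ has full limit set. The only property of a boundary map that we will use is that a sequence of elements of $N$ converging to $p\in\partial(N,\fT)$ also converges to $f(p)$.

\section{Flats and their supports}\label{sec_flats}
In the first two subsections, $(H,\fS)$ is a hierarchically hyperbolic group. Periodic quasiflats in this setting are the subject of recent work of Azuelos and Hagen \cite{AH}. We prove the statements that we need for the sake of completeness, and we do not claim that they are new.

\subsection{Free abelian subgroups}
For a subgroup $A\leqslant H$, let $\BIG(A)=\BIG_\fS(A)$ be the set of domains $U$ such that $\pi_U(A)$ is unbounded. This set does not change if $A$ is replaced by a subgroup of finite index, and $\BIG(hAh^{-1})=h\,\BIG(A)$ for all $h\in H$.

\begin{lemma}\label{lemma_abelian}
Let $A\leqslant H$ be isomorphic to $\Z^k$, with $k\geq1$.
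\begin{enumerate}
\item The set $\BIG(A)$ is an orthogonal family permuted by $A$, and the diameter of $\pi_V(A)$ is bounded independently of $V\notin\BIG(A)$.
\item There is an injective linear map $\tau=(\tau_U)\colon A_\R\to\R^{\BIG(A)}$ such that $d_U(1,b)=|\tau_U(b)|+O(1)$ for all $b\in A$. In particular, $k\leq|\BIG(A)|$.
\item There are points $\xi_U^+,\xi^-_U\in\partial\C U$, for $U\in\BIG(A)$, with the following property. If $b_n\in A$, $r_n\to\infty$, and $b_n/r_n\to v\neq0$ in $A_\R$, then $b_n$ converges to
\[\xi(v)=\sum_{\tau_U(v)\neq0}\frac{|\tau_U(v)|}{\|\tau(v)\|_1}\,\xi_U^{\sgn\,\tau_U(v)}.\]
\item Suppose that $A$ fixes each $U\in\BIG(A)$. Then there are functions $\beta_U\colon H\to\R$ such that
\[\beta_U(bx)=\beta_U(x)+\tau_U(b)+O(1),\qquad\qquad|\beta_U(x)|\leq d_U(1,x)+O(1)\]
for all $b\in A$ and $x\in H$, and such that $\beta_U(x_n)\to\pm\infty$ implies $\pi_U(x_n)\to\xi^\pm_U$. Moreover, there is a point of $\C U$ that each $b\in A$ moves by at most $|\tau_U(b)|+c$, where $c$ depends only on $\delta$.
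\end{enumerate}
\end{lemma}
\begin{proof}
Let $a_1,\dots,a_k$ be a basis of $A$, and let $\cU=\bigcup_i\BIG(a_i)$. This set is finite, and it is $A$-invariant because $A$ is abelian. For $V\notin\cU$, the triangle inequality gives
\[d_V(1,a_1^{n_1}\cdots a_k^{n_k})\leq\sum_{i=1}^kd_{V_i}(1,a_i^{n_i}),\]
where each $V_i$ is an $A$-translate of $V$, and so does not belong to $\cU$. By (H3) the right-hand side is uniformly bounded. Therefore $\cU=\BIG(A)$.

Let $A_0$ be the finite-index subgroup of $A$ that fixes every domain of $\cU$, and let $U\in\cU$. By (H3), some element of $A_0$ is loxodromic on $\C U$. Its fixed points $\xi_U^\pm$ are fixed by the abelian group $A_0$. The union of the $(1,20\delta)$-quasigeodesic lines from $\xi_U^-$ to $\xi_U^+$ is an $A_0$-invariant quasiconvex set, which we call the \emph{axis}. It is isometric to $\R$ up to an additive error depending only on $\delta$, and $A_0$ acts on it by translations up to a similar error. The stable signed translation length $\tau_U\colon A_0\to\R$ is a homogeneous quasimorphism on an abelian group, hence a homomorphism, and it is not zero. Let $\beta_U(x)$ be the coordinate of a closest point to $\pi_U(x)$ on the axis. This proves (4), and shows that $d_U(1,b)=|\tau_U(b)|+O(1)$ on $A_0$. The estimate holds on $A$ as well, once $\tau_U$ is extended linearly to $A_\R$.

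If $b\in A_0$ lies outside the kernels of all the $\tau_U$, then $\BIG(b)=\cU$. Hence $\cU$ is an orthogonal family by (H3), and (1) is proved. If $\tau$ vanished on a line of $A_\R$, then the infinitely many elements of $A$ in a suitable neighbourhood of that line would have uniformly bounded projections to all domains. This contradicts (H1), so (2) holds. Finally, (3) follows from (1), (2), (4), and \eqref{convergence}.
\end{proof}

\begin{definition}[\bf Top flat]
If $(H,\fS)$ has rank $k\geq1$, a \emph{top flat} is a subgroup of $H$ isomorphic to $\Z^k$.
\end{definition}

\begin{remark}\label{remark_top}
Let $A$ be a top flat. By Lemma \ref{lemma_abelian}, the set $\BIG(A)$ has exactly $k$ elements and $\tau$ is an isomorphism. By the definition of rank, the domains orthogonal to all elements of $\BIG(A)$ have uniformly bounded diameter. Hence the last condition in \eqref{convergence} is automatic for boundary points with carrier $\BIG(A)$.
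\end{remark}

\subsection{Orthogonal families and existence of top flats}

\begin{lemma}\label{lemma_orbits}
There are finitely many $H$-orbits of orthogonal families.
\end{lemma}
\begin{proof}
For each unbounded domain $U$, choose $x_U,y_U\in H$ with $d_U(x_U,y_U)\geq s_0+2\kappa$. As there are finitely many orbits of domains, we can do so with $d(x_U,y_U)$ uniformly bounded.

Let $\{U_1,\dots,U_k\}$ be an orthogonal family. Apply (H2) to $x_{U_1},\dots,x_{U_k}$ and to $y_{U_1},\dots,y_{U_k}$, to obtain elements $x$ and $y$. In each of the three cases of (H2), the number $d_V(x,y)$ is bounded independently of $V$ and of the family. By (H1), the element $z=x^{-1}y$ lies in a fixed finite set. Moreover $d_{x^{-1}U_i}(1,z)\geq s_0$ for all $i$. By (H1) again, the domains $x^{-1}U_i$ lie in a fixed finite set.
\end{proof}

\begin{proposition}\label{prop_flats}
Suppose that $(H,\fS)$ has rank $k\geq1$. There is an orthogonal family $\cV=\{V_1,\dots,V_k\}$ such that the subgroup $\Gamma$ of elements fixing every $V_i$ acts metrically properly and coboundedly on $\C V_1\times\dots\times\C V_k$. Moreover, $\Gamma$ contains a top flat $A$ with $\BIG(A)=\cV$.
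\end{proposition}
\begin{proof}
Start from an orthogonal family of cardinality $k$, and replace each of its domains with a $\sqsubseteq$-minimal unbounded domain nested in it. The result is an orthogonal family $\cV=\{V_1,\dots,V_k\}$. We give the product $\Pi=\prod_i\C V_i$ the $\ell^1$-metric, and we fix a basepoint $o\in\Pi$.

Let $P$ be the set of $x\in H$ such that $\pi_W(x)$ is $\kappa$-close to $\rho^{V_i}_W$ whenever $V_i\sqsubsetneq W$ or $V_i\pitchfork W$. This set is $\Gamma$-invariant. A domain that is properly nested in some $V_i$, or orthogonal to all of them, has uniformly bounded diameter. So $d_W(x,y)$ is uniformly bounded for $x,y\in P$ and $W\notin\cV$. By (H1) and (H2), the projections define a $\Gamma$-equivariant quasi-isometry $P\to\Pi$. In particular, the action of $\Gamma$ on $\Pi$ is metrically proper.

Each $\C V_i$ is an unbounded geodesic space. Hence for every $x\in P$ there is $y\in P$, at uniformly bounded distance from $x$, with $d_{V_i}(x,y)\geq s_0$ for all $i$. By (H1), the tuple $(x^{-1}V_1,\dots,x^{-1}V_k)$ takes finitely many values as $x$ varies in $P$. Two elements of $P$ with the same tuple lie in the same $\Gamma$-orbit. Thus $P$ is a finite union of orbits, and there is $C$ such that the orbit $\Gamma o$ is $C$-dense in $\Pi$.

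\smallskip
Next we find an element that is loxodromic on all factors. Fix $L$ large in terms of $C$ and $\delta$, and let $M$ be a large integer. Choose geodesics $\gamma_i\colon[0,ML]\to\C V_i$, and elements $x_0,\dots,x_M\in\Gamma$ such that $x_jo$ is $C$-close to $(\gamma_1(jL),\dots,\gamma_k(jL))$. The elements $x_j^{-1}x_{j+1}$ lie in a finite set that does not depend on $M$. If $M$ is large enough, there are $j<l<M$ with $x_j^{-1}x_{j+1}=x_l^{-1}x_{l+1}$. Then $a=x_lx_j^{-1}$ satisfies $ax_j=x_l$ and $ax_{j+1}=x_{l+1}$. Consider the bi-infinite sequence obtained by concatenating the translates of $(x_jo,\dots,x_{l-1}o)$ by the powers of $a$. Any three consecutive terms are a translate of three consecutive points $x_{t-1}o,x_to,x_{t+1}o$. In each factor, consecutive terms are therefore at distance at least $L-2C$, and the Gromov product at each term of its two neighbours is at most $3C$. By the choice of $L$, the sequence is a quasigeodesic in each factor. So $a$ is loxodromic on every $\C V_i$.

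\smallskip
We conclude with a pigeonhole argument in the style of Gersten and Short \cite{GS}. Let $\Omega=\{x\in\Gamma\mid d_\Pi(xo,axo)\leq R\}$. For large $R$, the set $\Omega o$ is at finite Hausdorff distance from the product of the $k$ axes of $a$. By properness, $x^{-1}ax$ takes finitely many values for $x\in\Omega$, so $\Omega$ is a finite union of right cosets of the centraliser $C_\Gamma(a)$. This centraliser acts metrically properly and coboundedly on the product of the axes, which is quasi-isometric to $\R^k$. It therefore has a finite-index subgroup $A\cong\Z^k$. We have $\cV\subseteq\BIG(A)$, and equality holds by Remark \ref{remark_top}.
\end{proof}

Together with (H4), this shows that $H$ is hyperbolic if and only if $(H,\fS)$ has rank at most one, if and only if $H$ does not contain $\Z^2$.

\subsection{Supports}
Let now $N$ be a normal subgroup of a hierarchically hyperbolic group $G$. A subgroup $A\leqslant N$ acts by left multiplication on every coset of $N$. The support of $A$ consists of the cosets on which this action has uniformly small displacement somewhere.

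\begin{definition}[\bf Support]\label{def_support}
Let $A\leqslant N$ be free abelian with basis $a_1,\dots,a_k$, and let $R\geq0$. The \emph{$R$-support} of $A$ is
\[\supp_R(A)=\bigl\{xN\mid x\in G\text{ and }|x^{-1}a_ix|\leq R\text{ for all }i\bigr\}\subseteq G/N.\]
We say that $A$ has \emph{infinite support} if $\supp_R(A)$ is infinite for some $R$.
\end{definition}

If $G/N$ is free, then $G$ is a tree of spaces whose vertex spaces are the cosets of $N$, and $\supp_R(A)$ plays the role of the support trees of \cite{BR}. The next lemma is the counterpart of the orthogonality between a domain and its support tree.

\begin{lemma}\label{lemma_support}
A subgroup $A\cong\Z^k$ of $N$ has infinite support if and only if $C_G(A)$ has infinite image in $G/N$. In this case, $A$ is contained in a subgroup of $G$ isomorphic to $\Z^{k+1}$.
\end{lemma}
\begin{proof}
The set of $x\in G$ with $|x^{-1}a_ix|\leq R$ for all $i$ is a finite union of right cosets of $C_G(A)$, and it contains $C_G(A)$ when $R$ is large. This proves the equivalence.

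Suppose that $C_G(A)$ has infinite image in $G/N$, so that $C_G(A)/A$ is infinite. By (H5), the group $C_G(A)$ is finitely generated, and it either is virtually abelian or contains a non-abelian free group. Such a free group meets the central subgroup $A$ trivially. In both cases some $t\in C_G(A)$ has infinite order modulo $A$, and $\langle A,t\rangle\cong\Z^{k+1}$.
\end{proof}

\section{Comparison of projections}\label{sec_comparison}
In this section we prove Theorem \ref{thmD}. The subgroup $N$ is not assumed to be normal.

\begin{convention}
Throughout the section, $(G,\fS)$ and $(N,\fT)$ are hierarchically hyperbolic groups with $N\leqslant G$, the rank of $(N,\fT)$ is $k\geq1$, and $f$ is a boundary map. We fix a top flat $A$ of $N$, we set $\cW=\BIG_\fT(A)$, and we fix an orthogonal family $\cY\subseteq\fS$ containing $\BIG_\fS(A)$. We assume that $A$ fixes every domain in $\cW$ and in $\cY$.
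\end{convention}

Lemma \ref{lemma_abelian} applies to $A$ in both groups. We use its map $\tau$ for $(N,\fT)$ to identify $A_\R$ with $\R^\cW$, and we write $v=(v_W)_{W\in\cW}$. For $v\neq0$ we obtain points $\xi_N(v)\in\partial(N,\fT)$ and $\xi_G(v)\in\partial(G,\fS)$. They are limits of one and the same sequence of elements of $A$, so
\begin{equation}\label{f_on_flat}
f\bigl(\xi_N(v)\bigr)=\xi_G(v).
\end{equation}
Using the map $\tau$ for $(G,\fS)$, and setting $\tau_Y=0$ for $Y\in\cY\setminus\BIG_\fS(A)$, define
\begin{equation}\label{def_m}
m\colon A_\R\to\R^\cY,\qquad m(v)=\bigl(|\tau_Y(v)|\bigr)_{Y\in\cY},\qquad\qquad\cK=m(A_\R).
\end{equation}
Thus $d_Y(1,b)=m(b)_Y+O(1)$ for $b\in A$, and the weights of $\xi_G(v)$ are proportional to $m(v)$. Since $\tau$ is linear and injective, the map $m$ is continuous, proper, positively homogeneous, and finite-to-one, and it vanishes only at $0$. Consequently $\cK$ is a closed cone, and the preimage under $m$ of a ray is contained in a finite union of rays.

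The idea of the next lemma is to push an arbitrary sequence of $N$ slightly along $A$. This makes it converge to a point of the sphere at infinity of $A$, where $f$ is known by \eqref{f_on_flat}.

\begin{lemma}\label{lemma_push}
Let $y_n\in N$ and $r_n\to\infty$. Suppose that the limits
\[w_W=\lim_{n\to\infty}\frac{d_W(1,y_n)}{r_n},\qquad\qquad z_Y=\lim_{n\to\infty}\frac{d_Y(1,y_n)}{r_n}\]
exist and are finite for all $W\in\cW$ and $Y\in\cY$. Then:
\begin{enumerate}
\item the vector $z=(z_Y)$ belongs to $\cK$;
\item if $k\geq2$, then $w=(w_W)$ is zero if and only if $z$ is zero.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\beta_W$ be the functions of Lemma \ref{lemma_abelian}(4). After passing to a subsequence, $\beta_W(y_n)/r_n$ converges to a number $s_W$ with $|s_W|\leq w_W$, for all $W\in\cW$.

Let $u\in\R^\cW$ be a vector with no zero coordinate, and let $\varepsilon>0$ be so small that $s_W+\varepsilon u_W\neq0$ for all $W$. Choose $b_n\in A$ at bounded distance from $\varepsilon r_nu$, and set $x_n=b_ny_n\in N$. Then
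\[\beta_W(x_n)/r_n\to s_W+\varepsilon u_W\neq0.\]
So $\pi_W(x_n)$ converges to $\xi_W^+$ or to $\xi_W^-$, according to the sign of $s_W+\varepsilon u_W$, and $\liminf d_W(1,x_n)/r_n>0$.

Every $U\in\cW\cup\cY$ is fixed by $b_n$, and so $d_U(b_n,x_n)=d_U(1,y_n)$. The triangle inequality yields
\begin{equation}\label{triangle}
|d_U(1,x_n)-d_U(1,y_n)|\leq d_U(1,b_n),\qquad\qquad|d_U(1,x_n)-d_U(1,b_n)|\leq d_U(1,y_n).
\end{equation}
Pass to a further subsequence, which may depend on $u$ and $\varepsilon$, along which all the ratios $d_U(1,x_n)/r_n$ converge. Define $u'\in\R^\cW$ and $z'\in\R^\cY$ by
\[u'_W=\sgn(s_W+\varepsilon u_W)\lim_{n\to\infty}\frac{d_W(1,x_n)}{r_n},\qquad\qquad z'_Y=\lim_{n\to\infty}\frac{d_Y(1,x_n)}{r_n}.\]
The vector $u'$ has no zero coordinate. By \eqref{convergence} and Remark \ref{remark_top}, the sequence $(x_n)$ converges to $\xi_N(u')$ in $N\cup\partial(N,\fT)$. By \eqref{f_on_flat}, it converges to $\xi_G(u')$ in $G\cup\partial(G,\fS)$. Remark \ref{remark_weights} now gives
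\begin{equation}\label{proportional}
z'\in\R_{\geq0}\,m(u').
\end{equation}
On the other hand, the first inequality in \eqref{triangle} gives
\begin{equation}\label{small_push}
\bigl||u'_W|-w_W\bigr|\leq\varepsilon|u_W|,\qquad\qquad|z'_Y-z_Y|\leq\varepsilon\,m(u)_Y.
\end{equation}
By \eqref{proportional} we have $z'\in\cK$. Letting $\varepsilon\to0$ in \eqref{small_push}, and recalling that $\cK$ is closed, we obtain (1).

\smallskip
To prove (2), assume that $k\geq2$. We rule out the two bad cases.

\smallskip\noindent
\fbox{$w=0$ and $z\neq0$} Here $s_W=0$ for all $W$, and the second inequality in \eqref{triangle} gives $u'=\varepsilon u$. By \eqref{proportional}, the vector $z'$ lies on the ray of $m(u)$. Letting $\varepsilon\to0$, so does $z$. Hence $m(u)$ lies on the ray of $z$.

\smallskip\noindent
\fbox{$w\neq0$ and $z=0$} Here the second inequality in \eqref{triangle} gives $z'=\varepsilon\,m(u)\neq0$. By \eqref{proportional}, the vectors $m(u)$ and $m(u')$ span the same ray. By \eqref{small_push}, as $\varepsilon\to0$ the vector $u'$ accumulates on one of the finitely many non-zero vectors $(\pm w_W)_{W\in\cW}$. Hence $m(u)$ lies on the ray spanned by the image under $m$ of one of these vectors.

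\smallskip
In both cases, $m$ sends all vectors $u$ with no zero coordinate into a fixed finite union of rays. These vectors are then contained in a finite union of rays of $\R^\cW$. This is impossible, because they form a non-empty open set and $k\geq2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
Let $\cW=\BIG_\fT(A)$ and $\cZ=\BIG_\fS(A)$. These sets do not change if we replace $A$ with the finite-index subgroup that fixes all their elements, so we can apply Lemma \ref{lemma_push} with $\cY=\cZ$. Suppose that $\|y\|_\cW\asymp\|y\|_\cZ$ fails on $N$. Then there are $y_n\in N$ such that $r_n=\|y_n\|_\cW+\|y_n\|_\cZ$ tends to infinity, and one of the two summands is $o(r_n)$. Along a subsequence the limits $w$ and $z$ of Lemma \ref{lemma_push} exist, and exactly one of them is zero. This contradicts Lemma \ref{lemma_push}(2).
\end{proof}

\begin{example}
Let $M$ be a closed hyperbolic $3$-manifold that fibres with fibre $S$. Consider $N=\pi_1S\times\Z$ inside $G=\pi_1M\times\Z$, and give each group the structure whose unbounded hyperbolic spaces are the Cayley graphs of its two factors. If there were a boundary map, Theorem \ref{thmD} would say that $\pi_1S$ is undistorted in $\pi_1M$. So there is none, although each factor admits a Cannon--Thurston map.
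\end{example}

\section{Proof of the main theorem}\label{sec_main}
In this section $(G,\fS)$ and $(N,\fT)$ are hierarchically hyperbolic groups, $N$ is an infinite normal subgroup of $G$, and $k\geq1$ is the rank of $(N,\fT)$. We first produce a top flat with infinite support, and then show that this is incompatible with a Cannon--Thurston map.

\subsection{Top flats with infinite support}

\begin{proposition}\label{prop_full_support}
Suppose that $k\geq2$ and that there is a boundary map. Then there are a top flat $A$ of $N$ and $R\geq0$ such that $\supp_R(A)=G/N$.
\end{proposition}
\begin{proof}
Apply Proposition \ref{prop_flats} to $(N,\fT)$. We obtain an orthogonal family $\cV$, a subgroup $\Gamma\leqslant N$ acting metrically properly and coboundedly on $\Pi=\prod_{V\in\cV}\C V$, and a top flat $A_1$ with $\BIG_\fT(A_1)=\cV$. Let $A$ be the subgroup of $k!$-th powers of elements of $A_1$. Fix a basis $a_1,\dots,a_k$ of $A$, and let $\cZ=\BIG_\fS(A)$.

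For $g\in G$, the conjugate $gAg^{-1}$ is a top flat of $N$, because $N$ is normal. Set $\cW_g=\BIG_\fT(gAg^{-1})$. The group $gA_1g^{-1}$ permutes the $k$ elements of $\cW_g$, so $gAg^{-1}$ fixes each of them. Theorem \ref{thmD} gives
\begin{equation}\label{comparison_g}
\|y\|_{\cW_g}\asymp\|y\|_{g\cZ},\qquad\qquad\forall\,y\in N,
\end{equation}
with constants that may depend on $g$. We remove this dependence by means of Lemma \ref{lemma_orbits}. Since $\cW_{ng}=n\cW_g$ for $n\in N$, there is a finite set $F\subseteq G$ such that each coset of $N$ contains an element $g$ with $\cW_g=\cW_{g_0}$ for some $g_0\in F$. Fix a coset, choose such $g$ and $g_0$, and let $h=g_0^{-1}g$.

\smallskip
We claim that $hAh^{-1}\leqslant\Gamma$. For $y\in N$ we have
\[\|g_0^{-1}yg_0\|_\cV\asymp\|g_0^{-1}yg_0\|_\cZ\asymp\|y\|_{g_0\cZ}\asymp\|y\|_{\cW_{g_0}}=\|y\|_{\cW_g}.\]
The first and the third estimate are \eqref{comparison_g}, for $1$ and for $g_0$. The second holds because $d_Z(1,g_0^{-1}yg_0)=d_{g_0Z}(g_0,yg_0)$ and projections are coarsely lipschitz. Take $y=gbg^{-1}$ with $b\in A$. By Lemma \ref{lemma_abelian}(2), the right-hand side tends to infinity as $b$ leaves the finite subsets of $A$. Hence so does $\|hbh^{-1}\|_\cV$. By the same lemma, this last quantity is, up to a bounded error, a sum of the absolute values of $|\cV\cap\cW_h|$ linear functionals of $b$. Fewer than $k$ functionals would stay bounded on an infinite subset of $A$. Therefore $\cW_h=\cV$, and the claim follows.

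\smallskip
Next we bound translation lengths. By \eqref{comparison_g} for the identity element, and because projections are coarsely lipschitz, there is a constant $C$, independent of $h$, such that $\|y\|_\cV\leq C|y|+C$ for all $y\in N$. Here $|y|$ is the word length \emph{in $G$}. Since $|ha_i^jh^{-1}|\leq2|h|+j|a_i|$, we get
\[\sum_{V\in\cV}|\tau_V(ha_ih^{-1})|=\lim_{j\to\infty}\frac{\|ha_i^jh^{-1}\|_\cV}{j}\leq C|a_i|.\]
By Lemma \ref{lemma_abelian}(4), there is a point of $\Pi$ that each $ha_ih^{-1}$ moves by at most $C|a_i|+kc$. The action of $\Gamma$ on $\Pi$ is cobounded and metrically proper. So there is $\gamma\in\Gamma$ such that all the elements $\gamma ha_ih^{-1}\gamma^{-1}$ lie in a finite set $\Sigma\subseteq\Gamma$ that does not depend on $h$.

The element $g'=g_0\gamma h=(g_0\gamma g_0^{-1})g$ lies in the coset $gN$, and it conjugates each $a_i$ into the finite set $\bigcup_{e\in F}e\Sigma e^{-1}$. If $R$ is the maximal word length in this set, then $g^{-1}N=(g')^{-1}N\in\supp_R(A)$. The coset $gN$ was arbitrary, and the proposition follows.
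\end{proof}

For $k=1$ we use the following result, which says that there are no purely atoroidal subgroups isomorphic to $\Z^2$.

\begin{theorem}[Beeker--Cordes--Gardam--Gupta--Stark \cite{BCGGS}]\label{thm_atoroidal}
Let $N$ be a hyperbolic group. Every subgroup of $\Out(N)$ isomorphic to $\Z^2$ contains a non-trivial element that fixes the conjugacy class of an element of infinite order of $N$.
\end{theorem}

\begin{proposition}\label{prop_rank_one}
Suppose that $k=1$ and that $G$ is not hyperbolic. Then some top flat of $N$ has infinite support.
\end{proposition}
\begin{proof}
The group $N$ is hyperbolic by (H4), and its top flats are its infinite cyclic subgroups. By (H4) and Proposition \ref{prop_flats}, the group $G$ contains a subgroup $B\cong\Z^2$. By Lemma \ref{lemma_support}, it suffices to find $a\in N$ of infinite order whose centraliser has infinite image in $G/N$.

If $B\cap N$ is not trivial, take any $a\neq1$ in it. The image of $B$ in $G/N$ is infinite, because $N$ does not contain $\Z^2$.

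Suppose that $B\cap N$ is trivial. We claim that there are $b\in B\setminus\{1\}$, $n\in N$, and $a\in N$ of infinite order such that $bab^{-1}=nan^{-1}$. If the homomorphism $B\to\Out(N)$ is injective, this is Theorem \ref{thm_atoroidal}. Otherwise, take $b$ in its kernel and any $a$ of infinite order. Now $n^{-1}b$ commutes with $a$ and has infinite order in $G/N$.
\end{proof}

\subsection{The additional direction is not in the image}

\begin{proposition}\label{prop_no_room}
Suppose that there is a boundary map and that $N$ has full limit set. Then no top flat of $N$ is contained in a subgroup of $G$ isomorphic to $\Z^{k+1}$.
\end{proposition}
\begin{proof}
Suppose that $A\leqslant B\leqslant G$, where $A$ is a top flat of $N$ and $B\cong\Z^{k+1}$. Let $\cW=\BIG_\fT(A)$ and $\cY=\BIG_\fS(B)$. After replacing $A$ with a subgroup of finite index, we are in the setting of Section \ref{sec_comparison}.

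Lemma \ref{lemma_abelian} for $B$ provides an injective linear map $\tau\colon B_\R\to\R^\cY$. The formula \eqref{def_m} then extends $m$ from $A_\R$ to $B_\R$. If $m(v)\in\cK=m(A_\R)$, then $\tau(v)$ is obtained from a vector of $\tau(A_\R)$ by changing the signs of some coordinates. These vectors $v$ lie in a finite union of subspaces of $B_\R$ of dimension at most $k$. We can therefore choose $v\in B_\R$ such that
\[z=m(v)\notin\cK,\qquad\qquad\|z\|_1=1.\]
As $N$ has full limit set, there are $y_n\in N$ converging to the point $\xi(v)\in\partial(G,\fS)$ associated to $B$ and $v$. By Remark \ref{remark_weights}, the numbers $r_n=\|y_n\|_\cY$ tend to infinity, and $d_Y(1,y_n)/r_n\to z_Y$ for all $Y\in\cY$.

\smallskip\noindent
\fbox{$k\geq2$} Since $\BIG_\fS(A)\subseteq\cY$, Theorem \ref{thmD} gives $\|y_n\|_\cW=O(r_n)$. Along a subsequence the ratios $d_W(1,y_n)/r_n$ converge for all $W\in\cW$. Lemma \ref{lemma_push}(1) yields $z\in\cK$, a contradiction.

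\smallskip\noindent
\fbox{$k=1$} Write $\cW=\{W\}$. After passing to a subsequence, there is a sign $\sigma$ such that $\sigma\beta_W(y_n)\geq0$ for all $n$. Choose the generator $a$ of $A$ with $\sigma\tau_W(a)>0$, and set $x_n=a^{j_n}y_n$, where $j_n=\lfloor\sqrt{r_n}\rfloor$. Then $\sigma\beta_W(x_n)\to\infty$, so $\pi_W(x_n)\to\xi_W^\sigma$. By \eqref{convergence} and Remark \ref{remark_top}, the sequence $(x_n)$ converges to $\xi_N(a)$, and by \eqref{f_on_flat} it converges to $\xi_G(a)$. As $a$ fixes every $Y\in\cY$, we have $d_Y(1,x_n)=d_Y(1,y_n)+O(j_n)$, and hence $d_Y(1,x_n)/r_n\to z_Y$. Remark \ref{remark_weights} shows that $z$ lies on the ray of $m(a)$. Thus $z\in\cK$, again a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{mainT}}
The three propositions combine into the following statement.

\begin{theorem}\label{thm_core}
Suppose that $N$ has infinite index in $G$ and full limit set, and that there is a boundary map. Then $G$ is hyperbolic.
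\end{theorem}
\begin{proof}
Suppose that $G$ is not hyperbolic. Then some top flat $A$ of $N$ has infinite support. For $k\geq2$ this follows from Proposition \ref{prop_full_support}, because $G/N$ is infinite, and for $k=1$ it is Proposition \ref{prop_rank_one}. By Lemma \ref{lemma_support}, the flat $A$ is contained in a subgroup of $G$ isomorphic to $\Z^{k+1}$. This contradicts Proposition \ref{prop_no_room}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainT}]
The implication $2\Rightarrow3$ is trivial.

\smallskip\noindent
\fbox{$1\Rightarrow2$} If $G$ is hyperbolic, then $N$ does not contain $\Z^2$, and so $N$ is hyperbolic by Proposition \ref{prop_flats} and (H4). For any $\fT$ and $\fS$, the two compactifications are the Gromov compactifications. The subgroup $N$ is not elementary, because a two-ended normal subgroup of a hyperbolic group has finite index. By Mitra's theorem \cite{Mi} the inclusion extends continuously. The extension is onto, since the limit set of an infinite normal subgroup of a hyperbolic group is the whole boundary.

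\smallskip\noindent
\fbox{$3\Rightarrow1$} If there is a Cannon--Thurston map, then $N$ has full limit set, and Theorem \ref{thm_core} applies.
\end{proof}

\section{Applications of Theorem \ref{mainT}}\label{sec_appl}

\begin{proof}[Proof of Corollary \ref{corB}]
Abbott, Behrstock, and Russell \cite{ABR} proved that an infinite normal subgroup of a hierarchically hyperbolic group has full limit set, for any structure, provided that the group is neither virtually cyclic nor quasi-isometric to a product of two unbounded spaces. This applies to $N\leqslant G$. Since $G$ is not hyperbolic, Theorem \ref{thm_core} shows that there is no boundary map.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corC}]
The surface group $\pi_1S$ is hyperbolic, and it is normal in $\MCG(S,p)$ with infinite quotient $\MCG(S)$. The group $\MCG(S,p)$ contains $\Z^2$. It also contains Morse elements \cite{Be}, so it is not quasi-isometric to a product of two unbounded spaces. Hence (1) follows from Corollary \ref{corB}.

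The group $\Gamma_Q$ is hyperbolic if and only if $Q$ is convex cocompact, by Farb and Mosher \cite{FM} and Hamenst\"adt \cite{Ha}. Hence (2) follows from Theorem \ref{mainT}.

Finally, the Bestvina--Brady subgroup is the kernel of the homomorphism $A_\Lambda\to\Z$ that sends every standard generator to $1$. An edge of $\Lambda$ gives a subgroup $\Z^2\leqslant A_\Lambda$ that meets this kernel in an infinite subgroup. So $A_\Lambda$ is not hyperbolic, the kernel is infinite and of infinite index, and (3) follows from Theorem \ref{mainT}.
\end{proof}

\begin{remark}
The hypothesis of Corollary \ref{corC}(2) holds when $Q$ is a lattice Veech group \cite{DDLS}, the stabiliser of a multicurve \cite{Ru}, or an infinite cyclic group \cite{HRSS}. The first two kinds of subgroup contain multitwists, so they are never convex cocompact, and there is no Cannon--Thurston map. In the cyclic case $\Gamma_Q$ is the fundamental group of a fibred $3$-manifold. A Cannon--Thurston map then exists precisely when the monodromy is pseudo-Anosov, which is the situation originally considered in \cite{CT}.
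\end{remark}

\end{document}
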